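\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\newcommand{\rr}{\ensuremath{\mathbb{R}}}
\newcommand{\ff}{\ensuremath{\mathbb{F}}}
\newcommand{\kk}{\ensuremath{\mathbf{k}}}
\newcommand{\alg}{\ensuremath{\mathcal{A}}}
\newcommand{\leg}{\ensuremath{\Lambda}}
\newcommand{\ep}{\ensuremath{\epsilon}}
\newcommand{\dfn}[1]{{\textbf{#1}}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ret}{ret}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Torus Knots and Non-Orientable Lagrangian Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which torus knots have a Legendrian representative bounding an exact embedded Lagrangian surface, with no assumption that the surface is orientable or decomposable. A negative torus knot bounds such a surface only when it has two strands, and a positive torus knot bounds only orientable ones. This proves a conjecture of Chen, Crider-Phillips, Reinoso, Sabloff, and Yao. We also show that a sufficiently negative cable of an arbitrary knot is fillable exactly when its winding number is two.
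\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \dfn{filling} of a Legendrian knot $\leg$ in the standard contact $\rr^3$ is an exact, properly embedded Lagrangian surface in the symplectization that is empty at the negative end and is a cylinder over $\leg$ at the positive end. We allow fillings to be non-orientable, and we call a smooth knot \dfn{fillable} if one of its Legendrian representatives has a filling. An orientable filling has its genus fixed by the Thurston--Bennequin number, which makes such fillings comparatively easy to obstruct. For a non-orientable filling, the normal Euler number enters the same formula, and the classical invariants no longer determine the topology. As a result, the following basic question has remained open:
\begin{quote}
\emph{Which torus knots have a non-orientable Lagrangian filling?}
\end{quote}

Write $T(p,q)$ for the torus knot with $|p|>q\geq 2$, so that the knot is negative when $p<0$. Positive torus knots have orientable fillings, as do all positive knots \cite{hs}. The non-orientable case was studied by Chen, Crider-Phillips, Reinoso, Sabloff, and Yao \cite[Theorem 1.5]{ccrsy}, who showed that a negative torus knot is non-orientably fillable if $q=2$ and is not fillable if $q$ is odd. Their other obstructions apply only to \dfn{decomposable} fillings, meaning those assembled from isotopies, births, and saddles. Extending work of Atiponrat \cite{atiponrat} on the case $q=4$, they ruled out decomposable fillings when $p<0$ and $4 \mid q$. They also ruled out decomposable non-orientable fillings when $p>0$. The negative torus knots with $q \equiv 2 \pmod 4$ and $q>2$ were left undecided even in the decomposable setting.

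They conjectured that the knots $T(p,2)$ with $p<0$ are the only non-orientably fillable torus knots \cite[Conjecture 6.3]{ccrsy}. Our first result confirms this.

\begin{thm} \label{thm:torus}
Let $|p|>q\geq 2$ be coprime.
\begin{enumerate}
\item If $p>0$, then $T(p,q)$ is fillable and all of its fillings are orientable.
\item If $p<0$ and $q=2$, then $T(p,q)$ is fillable and all of its fillings are M\"obius bands.
\item If $p<0$ and $q>2$, then $T(p,q)$ is not fillable.
\end{enumerate}
\end{thm}

The same dichotomy holds for cables. Let $J_{p,q}$ be the cable of a knot $J$ that winds $q$ times along the longitude and $p$ times around the meridian.

\begin{thm} \label{thm:cable}
For each knot $J$ and each $q \geq 2$, there is an $N$ with the following property: if $p<-N$ is coprime to $q$, then $J_{p,q}$ is fillable if and only if $q=2$.
\end{thm}

When $q$ is even, the negative torus knots have Legendrian representatives with normal rulings, and hence with augmentations, so the usual Floer-theoretic test does not exclude a filling. Smooth topology alone does not exclude one either, since it places no upper bound on the number of crosscaps. We combine the two. Let $F_K(a,z)$ be the Kauffman polynomial of $K$, normalized as in Section~\ref{ssec:rulings}, and let $d(K)$ be the degree in $z$ of the coefficient of the highest power of $a$. Let $\upsilon(K) = \Upsilon_K(1)$ be the invariant of Ozsv\'ath, Stipsicz, and Szab\'o \cite{oss:upsilon, oss:unoriented}.

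\begin{prop} \label{prop:squeeze}
If $L$ is a filling of a Legendrian representative of $K$, then
\[ \deg_a F_K - 4\upsilon(K) \;\leq\; b_1(L) \;\leq\; d(K). \]
\end{prop}

For the knots in Theorem~\ref{thm:torus}(3) with $q$ even, the right side is $1$ and the left side is at least $2$.

The lower bound follows quickly from \cite{oss:unoriented}; for related uses of $\upsilon$ with a prescribed Euler number, see \cite{sabloff:refinement}. For decomposable fillings, the upper bound follows from the canonical ruling of \cite{atiponrat, ccrsy}, and Pan \cite{pan} proved a graded analogue for cobordisms of Maslov number zero. To reach arbitrary fillings, we estimate the dimension of the ungraded augmentation variety. Here we borrow two ideas from the graded theory: that the local systems on a filling give distinct classes of augmentations, used as an obstruction by Gao and Rutherford \cite{gr}, and that the size of a class is governed by linearized homology \cite{nrss}.

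Section~\ref{sec:background} collects the results we need about rulings, augmentations, and non-orientable surfaces. Proposition~\ref{prop:squeeze} is proved in Section~\ref{sec:bound}. We treat negative torus knots and cables in Section~\ref{sec:negative} and positive torus knots in Section~\ref{sec:positive}.

\section{Background}
\label{sec:background}

We take for granted the language of front diagrams and the definition of the Chekanov--Eliashberg algebra. Throughout, $\kk$ is an algebraic closure of $\ff_2$, and rulings and augmentations are ungraded unless we say otherwise.

An exact Lagrangian in the symplectization has no closed components, so a filling $L$ of a knot is connected and is homotopy equivalent to a wedge of $b_1(L)$ circles. A Legendrian isotopy induces an exact Lagrangian cylinder, so we may choose the front of $\leg$ freely without changing the topology of $L$.

\subsection{Rulings and the Kauffman Polynomial}
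\label{ssec:rulings}

A \dfn{normal ruling} $\rho$ decomposes a front into the boundaries of disks, each with one left and one right cusp. Two boundaries may turn at a crossing, called a \dfn{switch}, provided that the disks are nested or disjoint there. At any other crossing, the two disks involved either become interlaced (a \dfn{departure}) or cease to be interlaced (a \dfn{return}) as we move to the right. No disks are interlaced at the far left or the far right, so there are equally many departures and returns. We write $\ret(\rho)$ for the number of returns and set
\[ j(\rho) = \#\{\text{switches}\} - \#\{\text{right cusps}\}. \]

We use the Dubrovnik form of the Kauffman polynomial, equal to $1$ on the unknot, with the variable $a$ chosen so that the following statement holds.

\begin{thm}[Rutherford \cite{rutherford}] \label{thm:rutherford}
If $\leg$ represents $K$, then $\deg_a F_K \leq -tb(\leg)-1$, and the coefficient of $a^{-tb(\leg)-1}$ in $F_K$ is $\sum_\rho z^{j(\rho)+1}$, where $\rho$ runs over the normal rulings of $\leg$.
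\end{thm}

In particular, if $\leg$ has a ruling, then $\leg$ maximizes $tb$, and
\begin{equation} \label{eq:sharp}
tb(\leg) = -\deg_a F_K - 1, \qquad d(K) = \max_\rho j(\rho)+1.
\end{equation}

\subsection{Augmentations of Plat Fronts}
\label{ssec:aug}

Put the front of $\leg$ in plat position, with $r$ right cusps, and place a base point at the top right cusp. The Chekanov--Eliashberg algebra $(\alg,\partial)$ is then freely generated over $\ff_2[t^{\pm1}]$, with $t$ central, by the crossings and the right cusps \cite{ng}. List the generators as $a_1,\dots,a_n$, beginning with the crossings from left to right and ending with the cusps $c_1,\dots,c_r$ from top to bottom. Each $\partial a_i$ involves only $t$ and crossings that precede $a_i$. In particular, \emph{no cusp appears in any differential}.

The differential has a matrix description; see \cite{ng, sivek}. Assign to the crossings values in a commutative $\kk$-algebra, and set $t=1$. To each vertical slice between the left and right cusps, associate the strictly upper triangular $2r\times 2r$ matrix $A$ whose $(i,l)$ entry is the weighted count of half-disks that begin at a left cusp and end on strands $i$ and $l$. Then:
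\begin{itemize}
\item[(M1)] On the first slice, $A$ has ones in the positions $(2l-1,2l)$ and zeros elsewhere.
\item[(M2)] Suppose that a crossing with value $\beta$ involves strands $m$ and $m+1$. Its differential evaluates to the entry $A_{m,m+1}$ on the slice to its left. If this entry is zero, then the matrix on the slice to its right is $gAg^{-1}$, where $g$ is the identity except for the block $\left(\begin{smallmatrix} 0&1\\ 1&\beta\end{smallmatrix}\right)$ in rows and columns $m$ and $m+1$.
\item[(M3)] On the last slice, $\partial c_l$ evaluates to $1+A_{2l-1,2l}$.
\end{itemize}

An \dfn{augmentation} is a unital algebra map $\ep\colon \alg\to\kk$ with $\ep\partial=0$. The augmentations form a variety $V\subset \kk^*\times\kk^n$ defined over $\ff_2$. Henry and Rutherford \cite[Theorem 3.4]{hr} decompose $V$ according to rulings, and their decomposition gives, for every power $Q$ of $2$,
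\begin{equation} \label{eq:count}
\# V(\ff_Q) = \sum_\rho (Q-1)^{j(\rho)+1}\, Q^{\ret(\rho)+r}.
\end{equation}
By the Lang--Weil estimate, $\dim V$ is the degree of this polynomial in $Q$. Counting crossings shows that $n = j(\rho)+2\ret(\rho)+2r$ for each $\rho$. Hence, if $V$ is nonempty, then $\leg$ has a ruling and
\begin{equation} \label{eq:dimV}
\dim V = \frac{n+\max_\rho j(\rho)}{2}+1.
\end{equation}

Let $\phi$ and $\phi'$ be algebra maps from $\alg$ to a $\kk$-algebra $B$ that send $t$ to the same scalar. Each $y\in B^n$ determines a \dfn{$(\phi,\phi')$-derivation} $\tilde y$ by the rules
\[ \tilde y(a_i)=y_i, \qquad \tilde y(t)=0, \qquad \tilde y(xx')=\tilde y(x)\phi'(x')+\phi(x)\tilde y(x'). \]
For augmentations $\ep$ and $\ep'$ that agree on $t$, the \dfn{bilinearized differential} \cite{bc} is
\[ \delta^{\ep,\ep'}\colon \kk^n\to\kk^n, \qquad (\delta^{\ep,\ep'}y)_i=\tilde y(\partial a_i). \]
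It squares to zero. We write $\zeta(\ep,\ep')$ for the dimension of its kernel, so that its homology has dimension $2\zeta(\ep,\ep')-n$.

A filling produces augmentations and computes their homology. The first part of the next theorem is due to Ekholm, Honda, and K\'alm\'an. The second is the isomorphism of Seidel, Ekholm, and Dimitroglou Rizell, in its form with twisted coefficients. Orientability and the Maslov class affect only signs and gradings, so neither plays a role in our setting.

\begin{thm}[\cite{ehk, ekholm, rizell, cdgg}] \label{thm:floer}
Let $L$ be a filling of $\leg$.
\begin{enumerate}
\item There is an algebra map $\Phi\colon\alg\to\ff_2[H_1(L)]$ with $\Phi\partial=0$ and $\Phi(t)=[\leg]$. Thus each character $u\in\Hom(H_1(L),\kk^*)$ gives an augmentation $\ep_u=u\circ\Phi$.
\item If $u([\leg])=1$, then the homology of $\delta^{\ep_u,\ep_1}$ has the same total dimension as $H_*(L;\kk_u)$. Here $1$ is the trivial character and $\kk_u$ is the rank one local system with holonomy $u$.
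\end{enumerate}
\end{thm}

\subsection{Normal Euler Numbers and Upsilon}
\label{ssec:upsilon}

Let $e(L)$ denote the normal Euler number of a surface, taken relative to the Seifert framing of its boundary. For a filling $L$ of $\leg$, we have \cite[Proposition 1.1]{ccrsy}
\begin{equation} \label{eq:tb}
tb(\leg)=-\chi(L)-e(L).
\end{equation}
If $K$ bounds a smooth connected surface $L$ in the $4$-ball, then by \cite{oss:unoriented},
\begin{equation} \label{eq:oss}
\Bigl|\,\upsilon(K)-\frac{e(L)}{4}\,\Bigr|\leq \frac{b_1(L)}{2}.
\end{equation}
The signs can be checked on the left-handed trefoil, which has $\upsilon=1$ and is filled by a M\"obius band with $tb=-6$ and $e=6$.

The invariant $\upsilon$ changes sign under mirroring. On positive torus knots it is determined by the formulas
\begin{equation} \label{eq:fk}
\begin{split}
\upsilon(T(k+1,k))&=-\lfloor k^2/4\rfloor,\\
\upsilon(T(m,k))&=\upsilon(T(m-k,k))+\upsilon(T(k+1,k)) \qquad (m>k),
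\end{split}
\end{equation}
of \cite{oss:upsilon} and \cite{fk}, respectively; here we allow the two indices to appear in either order.

To handle cables, we also use the correction terms $V_m(K)$, $m\geq0$, of knot Floer homology. These vanish for $m\geq g(K)$, and
\begin{equation} \label{eq:V}
-\upsilon(K)\leq \min_{m\geq 0}\,\bigl(m+2V_m(K)\bigr),
\end{equation}
with equality for positive torus knots \cite{bh, gm}. If $T(P,q)$ is a positive torus knot of genus $g$, then $V_m(T(P,q))$ is the number of integers $x\geq g+m$ that do not lie in the semigroup generated by $P$ and $q$. Finally, Wu \cite{wu} proved that for $0\leq m\leq Pq/2$,
\begin{equation} \label{eq:wu}
V_m(J_{P,q})=V_m(T(P,q))+\max\bigl\{V_{\lfloor \psi/q\rfloor}(J),\, V_{\lfloor (P+q-1-\psi)/q\rfloor}(J)\bigr\},
\end{equation}
where $0\leq\psi<P$ and $\psi\equiv m-g \pmod P$.

\section{Rulings Bound the Number of Crosscaps}
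\label{sec:bound}

The goal of this section is Proposition~\ref{prop:squeeze}. Starting from a filling, we will move inside $V$ in three ways: by changing the local system, by changing the value at a cusp, and by applying a homotopy. The work lies in showing that these motions are independent.

We begin with homotopies, following \cite{kalman, bc}. For a finite-dimensional $\kk$-algebra $B$, let $\Rep(B)$ be the variety of algebra maps $\phi\colon\alg\to B$ that satisfy $\phi\partial=0$ and send $t$ to a scalar. Given $h\in B^n$, define $\phi'=T_h\phi$ by $\phi'(t)=\phi(t)$ and
\begin{equation} \label{eq:homotopy}
\phi'(a_i)=\phi(a_i)+\tilde h(\partial a_i),
\end{equation}
where $\tilde h$ is the $(\phi,\phi')$-derivation determined by $h$. Since $\partial a_i$ involves only earlier generators, this is a recursive definition, and the result is polynomial in $\phi$ and $h$.

\begin{lem} \label{lem:homotopy}
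The map $T_h$ is an automorphism of the variety $\Rep(B)$. Moreover, if $\ep$ and $\ep'$ are augmentations that agree on $t$, then $\zeta(T_h\ep,\ep')=\zeta(\ep,\ep')$ for all $h\in\kk^n$.
\end{lem}

\begin{proof}
Let $\alg_i$ be the subalgebra generated by $t^{\pm1}, a_1,\dots,a_i$. We show by induction that $\phi'\partial=0$ and $\phi'=\phi+\tilde h\partial$ on $\alg_i$. If both hold on $\alg_{i-1}$, then
\[ \phi'(\partial a_i)=\phi(\partial a_i)+\tilde h(\partial^2a_i)=0, \]
so $\phi'\partial=0$ on $\alg_i$. It follows that $\tilde h\partial$ is a $(\phi,\phi')$-derivation on $\alg_i$. So is $\phi'-\phi$, and the two agree on generators, which completes the induction. Equation~\eqref{eq:homotopy} can equally well be solved recursively for $\phi$ in terms of $\phi'$, and the same induction shows that this gives an inverse to $T_h$.

Now let $B$ be the algebra of upper triangular $2\times2$ matrices. The assignment
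\[ a_i\longmapsto \begin{pmatrix}\ep(a_i)&y_i\\0&\ep'(a_i)\end{pmatrix} \]
defines a point of $\Rep(B)$ exactly when $\delta^{\ep,\ep'}y=0$. Thus the fiber over $(\ep,\ep')$ of the map that takes the diagonal of a representation has dimension $\zeta(\ep,\ep')$. The automorphism of $\Rep(B)$ defined by the matrices $\operatorname{diag}(h_i,0)$ carries this fiber onto the fiber over $(T_h\ep,\ep')$, so the two dimensions agree.
\end{proof}

The next lemma says that a change at a single cusp is not a coboundary. It is an ungraded version of the existence of the fundamental class \cite{sabloff:duality}, and we prove it directly.

\begin{lem} \label{lem:cusp}
Let $\ep$ be an augmentation with $\ep(t)=1$. If $\delta^{\ep,\ep}y$ vanishes at every generator other than $c_1$, then it also vanishes at $c_1$.
\end{lem}

\begin{proof}
Work over the ring $D=\kk[\eta]/(\eta^2)$, and give $a_i$ the value $\ep(a_i)+\eta y_i$. Then $\partial a_i$ evaluates to $\eta\,(\delta^{\ep,\ep}y)_i$. Let $s\in\kk$ be the component of $\delta^{\ep,\ep}y$ at $c_1$, and let $A$ be the matrix on the last slice. By (M3),
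\[ \prod_{l=1}^r A_{2l-1,2l}=1+\eta s. \]
Let $v_1,\dots,v_{2r}$ be the standard basis of $D^{2r}$. Because $A$ is strictly upper triangular, the product above is the determinant of the list
\[ (Av_2,\,v_2,\,Av_4,\,v_4,\,\dots,\,Av_{2r},\,v_{2r}). \]

The differential of every crossing evaluates to zero. By (M2), we therefore have $A=GA_0G^{-1}$, where $A_0$ is the matrix in (M1) and $\det G=1$. Put $x_l=Gv_{2l}$. Then $A^2=0$ and $Ax_l=Gv_{2l-1}$, so $(Ax_1,x_1,\dots,Ax_r,x_r)$ is a basis of determinant $1$. Expanding in this basis, we may write
\[ v_{2l}=\sum_i M_{il}\,x_i+\sum_i M'_{il}\,Ax_i, \qquad Av_{2l}=\sum_i M_{il}\,Ax_i. \]
This change of basis is block triangular with two diagonal blocks equal to $M$. Hence $1+\eta s=(\det M)^2$. In characteristic two, every square in $D$ lies in $\kk$, so $s=0$.
\end{proof}

\begin{lem} \label{lem:dim}
If $L$ is a filling of $\leg$, then $\dim V\geq (n+b_1(L)+1)/2$.
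\end{lem}

\begin{proof}
Write $b=b_1(L)$, and let $U=\Hom(H_1(L),\kk^*)\cong(\kk^*)^b$. For $u\in U$ and $s\in\kk$, let $\ep_{u,s}$ be obtained from $\ep_u$ by adding $s$ to the value at $c_1$. Since $c_1$ appears in no differential, $\ep_{u,s}$ is an augmentation, and it may be replaced by $\ep_u$ in any bilinearized differential. Consider the morphism
\[ \Psi\colon U\times\kk\times\kk^n\to V,\qquad \Psi(u,s,h)=T_h\,\ep_{u,s}. \]

We compute the fiber of $\Psi$ over $\ep=\ep_1$. Suppose that $\Psi(u,s,h)=\ep$. Comparing values at $t$ gives $u([\leg])=1$, and Lemma~\ref{lem:homotopy} gives
\[ \zeta(\ep_u,\ep)=\zeta(\ep_{u,s},\ep)=\zeta(\ep,\ep). \]
By Theorem~\ref{thm:floer}, the groups $H_*(L;\kk_u)$ and $H_*(L;\kk)$ have the same total dimension. The latter dimension is $b+1$. If $u$ were nontrivial, then $H_0(L;\kk_u)$ would vanish and the former dimension would be $b-1$. Thus $u=1$.

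Equation~\eqref{eq:homotopy} now says that $\delta^{\ep,\ep}h$ equals $s$ at $c_1$ and vanishes at all other generators. Lemma~\ref{lem:cusp} forces $s=0$. The fiber is therefore $\{1\}\times\{0\}\times\ker\delta^{\ep,\ep}$, which by Theorem~\ref{thm:floer} has dimension $(n+b+1)/2$.

The domain of $\Psi$ is irreducible of dimension $n+b+1$. Every nonempty fiber has dimension at least that of the domain minus that of the closure of the image, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:squeeze}]
Let $L$ fill $\leg$, and write $b=b_1(L)$. The variety $V$ is nonempty, so $\leg$ has a ruling and \eqref{eq:sharp} applies. Comparing Lemma~\ref{lem:dim} with \eqref{eq:dimV} yields
\[ b\leq\max_\rho j(\rho)+1=d(K). \]
For the other inequality, \eqref{eq:tb} and \eqref{eq:sharp} give $e(L)=b+\deg_aF_K$. By \eqref{eq:oss}, we have $e(L)-4\upsilon(K)\leq 2b$, and hence $\deg_aF_K-4\upsilon(K)\leq b$.
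\end{proof}

\section{Negative Torus Knots and Cables}
\label{sec:negative}

We now evaluate both sides of Proposition~\ref{prop:squeeze} on cables, viewing a torus knot as a cable of the unknot. Fix a knot $J$ and an integer $q\geq2$. Throughout this section, $p<-q$ is coprime to $q$, and we write $P=|p|$ and $K=J_{p,q}$.

The Kauffman polynomial of a cable is given by the formula of Rosso and Jones \cite{rj}; see \cite{cc} for the orthogonal groups and \cite{lp} for torus knots. Put $z=\sigma-\sigma^{-1}$ and $\widehat F_K=\bigl(\frac{a-a^{-1}}{z}+1\bigr)F_K$. The formula reads
\begin{equation} \label{eq:rj}
\widehat F_K=a^{-pq}\Bigl(\kappa+a^{p}\sum_\lambda\pm \sigma^{p\,k_\lambda}\,W_\lambda(J)\Bigr),
\qquad
\kappa=\begin{cases}1&q\text{ even},\\0&q\text{ odd}.\end{cases}
\end{equation}
The sum runs over the hook partitions of $q$, and the term $\kappa$ comes from the trivial representation. The integers $k_\lambda$ and the colored Kauffman invariants $W_\lambda(J)\in\mathbb{Q}(\sigma)(a)$ do not depend on $p$. When $J$ is the unknot, $W_\lambda(J)$ is a quantum dimension and has degree $q$ in $a$.

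\begin{lem} \label{lem:kauffman}
Suppose that $J$ is the unknot or that $P$ is sufficiently large. If $q$ is even, then $\deg_aF_K=Pq-1$ and $d(K)=1$. If $q$ is odd, then $K$ is not fillable.
\end{lem}

\begin{proof}
Under either hypothesis, $p+\deg_aW_\lambda(J)<0$ for every $\lambda$. If $q$ is even, then the leading term of $\widehat F_K$ is $a^{Pq}$. The leading term of $F_K$ is therefore $za^{Pq-1}$.

If $q$ is odd, then $\deg_aF_K<Pq-1$. By \eqref{eq:sharp}, a fillable representative would have $tb>pq$. For torus knots this contradicts the classification in \cite{eh}. In general, we use a theorem of Lidman and Sivek \cite{ls}: if an integer surgery with coefficient $m<\overline{tb}(K)$ is reducible, then it is the connected sum of a lens space of order $|m|$ and an integer homology sphere. The $pq$-surgery on $K$ is the connected sum of a lens space of order $q$ and the $p/q$-surgery on $J$ \cite{gordon}. Since $P>1$, it is reducible and does not have this form.
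\end{proof}

To estimate $\upsilon$, define $\Delta(m,k)=mk+4\upsilon(T(m,k))$ for coprime positive integers $m$ and $k$.

\begin{lem} \label{lem:delta}
If $q\geq4$ is even, then $\Delta(P,q)\geq3$.
\end{lem}

\begin{proof}
The function $\Delta$ is symmetric, and $\Delta(k,1)=k$. For $m>k$, the formulas \eqref{eq:fk} give
\[ \Delta(m,k)=\Delta(m-k,k)+\begin{cases}0&k\text{ even},\\1&k\text{ odd}.\end{cases} \]
Thus $\Delta$ does not increase along the subtractive Euclidean algorithm. Starting from any coprime pair other than $(1,1)$, the algorithm reaches a pair $(k,1)$ with $k\geq2$, up to order. Hence $\Delta\geq2$ on all such pairs.

Let $w$ be the remainder of $P$ modulo $q$. It is odd, and $\Delta(P,q)=\Delta(q,w)$. If $w=1$, then $\Delta(q,w)=q\geq4$. If $w\geq3$, then $\Delta(q,w)=\Delta(q-w,w)+1\geq3$.
\end{proof}

\begin{lem} \label{lem:upsilon}
Let $q$ be even. If $J$ is the unknot or $P$ is sufficiently large, then $4\upsilon(K)\leq Pq-\Delta(P,q)$.
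\end{lem}

\begin{proof}
For the unknot, equality holds by the definition of $\Delta$. For general $J$, let $T=T(P,q)$ and $f(m)=m+2V_m(T)$. The genus of $T$ is
\[ g=\frac{q}{2}\,P-\frac{P+q-1}{2}. \]

We first show that $f$ attains its minimum at some $m_0<q$. For $m\geq0$, the interval $[g+m,\,g+m+q-1]$ contains one integer in each residue class modulo $q$. Since $g\geq(q/2-1)P$, those congruent to $0,P,\dots,(q/2-1)P$ lie in the semigroup generated by $P$ and $q$. At most $q/2$ integers in the interval lie outside the semigroup, so $V_m(T)-V_{m+q}(T)\leq q/2$. This says that $f(m+q)\geq f(m)$, which proves the claim.

The mirror of $K$ is $\overline J_{P,q}$, where $\overline J$ is the mirror of $J$. Apply \eqref{eq:wu} to this knot with $m=m_0$. For $P>3q$, we have $\psi=m_0+(P+q-1)/2$. Both $\psi$ and $P+q-1-\psi$ are then at least $(P-q+1)/2$, so the two terms involving $\overline J$ vanish once $P$ is large. By \eqref{eq:V},
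\[ \upsilon(K)=-\upsilon(\overline J_{P,q})\leq f(m_0)=-\upsilon(T)=\frac{Pq-\Delta(P,q)}{4}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cable} and of Theorem~\ref{thm:torus}(2) and (3)]
Suppose that $J$ is the unknot or that $P$ is sufficiently large. Lemma~\ref{lem:kauffman} disposes of odd $q$. If $q\geq4$ is even and $L$ is a filling of a representative of $K$, then Proposition~\ref{prop:squeeze} and the three lemmas above give
\[ 1=d(K)\geq b_1(L)\geq (Pq-1)-\bigl(Pq-\Delta(P,q)\bigr)\geq2, \]
a contradiction.

Now let $q=2$. A filling $L$ has $b_1(L)\leq d(K)=1$, and its boundary has $tb=-2P$ by \eqref{eq:sharp}. A Lagrangian disk has boundary with $tb=-1$, so $L$ must be a M\"obius band.

It remains to construct a filling when $q=2$. For torus knots, this is done in \cite{ccrsy}. In general, choose a front for $J$ with Thurston--Bennequin number $\tau$, and suppose that $p<2\tau$. Take two copies of the front, displaced slightly in the vertical direction. Along an arc, insert $2\tau-p$ successive tangles in which the upper strand zigzags across the lower one, creating two cusps and one crossing. Each tangle adds a negative half twist, so the resulting front represents $J_{p,2}$.

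Pinch the two parallel strands together at one point, replacing them by a pair of facing cusps. One of these cusps can be retracted along the entire doubled front. It passes other strands by Legendrian Reidemeister II moves, and it passes each doubled cusp and each zigzag tangle by a Reidemeister I move. What remains is the standard Legendrian unknot. A birth, an isotopy, and a saddle therefore give a filling of the original front \cite{ehk}.
\end{proof}

\begin{ex}
The knot $T(-7,6)$ is the first case for which even decomposable fillings had not been excluded. It has $\deg_aF=41$, $d=1$, and $\upsilon=9$, so a filling would have to satisfy $5\leq b_1(L)\leq1$. By contrast, both bounds in Proposition~\ref{prop:squeeze} equal $1$ for the knots $T(p,2)$ with $p<0$.
\end{ex}

\section{Fillings of Positive Torus Knots are Orientable}
\label{sec:positive}

For positive torus knots, Proposition~\ref{prop:squeeze} cannot distinguish an orientable filling from a non-orientable one with the same first Betti number. We use the value of an augmentation on $t$ instead. The input is a theorem of Leverson \cite{leverson}: every $\mathbb{Z}$-graded augmentation of a Legendrian knot with one base point, taking values in a field, sends $t$ to $-1$.

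\begin{proof}[Proof of Theorem~\ref{thm:torus}(1)]
Fillings exist by \cite{hs}. Let $L$ be any filling of a representative $\leg$ of $T(p,q)$ with $p>0$. As in Section~\ref{sec:bound}, the knot $\leg$ has a ruling and so maximizes $tb$. By \cite{eh}, it is Legendrian isotopic to the standard front of the closure of the positive braid $(\sigma_1\cdots\sigma_{q-1})^p$, with nested cusps.

In the algebra of this front, $t$ and the crossings have degree $0$, and the right cusps have degree $1$. The differential lowers degree by one. It therefore vanishes on the crossings, and no cusp appears in the differential of a cusp. Given an ungraded augmentation $\ep$, we may thus reset its values at the cusps to zero and obtain a $\mathbb{Z}$-graded augmentation with the same value on $t$. Leverson's theorem shows that $\ep(t)=-1=1$ in $\kk$.

Suppose that $L$ is non-orientable. Then $H_1(L)$ is free on the classes $x_1,\dots,x_b$ of the cores of $b\geq1$ crosscaps, and $[\leg]=2(x_1+\dots+x_b)$. Since $\kk^*$ contains elements whose square is not $1$, there is a character $u$ with $u([\leg])\neq1$. The augmentation $\ep_u$ of Theorem~\ref{thm:floer} then has $\ep_u(t)\neq1$, a contradiction. Hence $L$ is orientable.
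\end{proof}

\end{document}
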